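# The distance trisector curve satisfies no algebraic differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asano, Matoušek and Tokuyama conjectured that the distance trisector curve of two points cannot be expressed by elementary functions and, in particular, is not algebraic. Monterde and Ongay proved the second assertion. We prove the full conjecture in a stronger form: the trisector function satisfies no polynomial differential equation of any order, even if the coefficients are arbitrary meromorphic functions on $\mathbb C$. We also treat the zone diagram of any finite set of at least two points. Its boundary always contains a hypertranscendental arc, and each of its analytic arcs is either rational or hypertranscendental.

## 1. Introduction

### Known results

Let $P=(0,1)$ and $Q=(0,-1)$. Asano, Matoušek and Tokuyama [2] proved that there is a unique pair of curves $C_1,C_2$ such that $C_1$ is the set of points equidistant from $P$ and $C_2$, and $C_2$ is the set of points equidistant from $C_1$ and $Q$. We use the following facts from their paper.

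> The curves $C_1$ and $C_2$ are the graphs of $f$ and $-f$, where $f:\mathbb R\to\mathbb R$ is even, convex and real analytic, and $f(0)=1/3$.

We call $C=C_1$ the *trisector*. In [2] it is conjectured that "$f$ is not expressible by elementary functions and, in particular, not algebraic". Monterde and Ongay [8] proved that $f$ is not algebraic. To my knowledge this is the best previous result, and non-elementarity has remained open.

The *zone diagram* of distinct points $P_1,\dots,P_N\in\mathbb R^2$, with $N\ge2$, is the tuple of sets satisfying
$$R_i=\Big\{z:\ |z-P_i|\le \operatorname{dist}\Big(z,\bigcup_{j\ne i}R_j\Big)\Big\}.$$
It exists and is unique [3, 7]. Reem [9, §1.1] records that the boundaries of the regions are conjectured to be non-algebraic in many cases. The theorem of [8] is the case $N=2$.

### New results

**Theorem A.** *Let $k\ge 0$, and let $F(x;Y_0,\dots,Y_k)$ be a nonzero polynomial in $Y_0,\dots,Y_k$ whose coefficients are meromorphic functions of $x\in\mathbb C$. Then $F(x;f,f',\dots,f^{(k)})$ does not vanish identically on any interval.*

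The theorem of [8] is the case of $k=0$ and polynomial coefficients. Theorem A allows any order, and coefficients such as the gamma or zeta function of $x$.

We deduce Theorem A from a statement about analytic continuation. A *branch of $f$ at $x_0\in\mathbb C$* is a holomorphic germ at $x_0$ obtained by continuing $f$ along a path.

**Theorem B.** *Fix $k$ and $d$. There are only finitely many $x_0\in\mathbb C$ for which some nonzero polynomial of degree at most $d$ vanishes on the set*
$$\{(g(x_0),g'(x_0),\dots,g^{(k)}(x_0)):\ g\text{ is a branch of } f\text{ at }x_0\}.$$
*Hence, for all but countably many $x_0$, this set is Zariski dense in $\mathbb C^{k+1}$ for every $k$.*

An analytic function of one or two variables is *differentially algebraic* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. In one variable this is equivalent to satisfying a nontrivial algebraic differential equation. The class contains all elementary and Liouvillian functions, as well as the hypergeometric, Bessel, elliptic and Painlevé functions. Call an analytic arc *hypertranscendental* if no subarc has a nonconstant analytic parametrization with both coordinates differentially algebraic.

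**Corollary C.** *The function $f$ is not differentially algebraic on any interval. In particular it is not elementary, as conjectured in [2]. The curve $C$ is hypertranscendental, and no nonzero differentially algebraic function on a plane domain vanishes on an arc of $C$.*

**Theorem D.** *Let $(R_i)$ be the zone diagram of $N\ge2$ points, and let $\Sigma=\bigcup_i\partial R_i$.*

1. *The set $\Sigma$ contains an arc of the trisector of two of the sites, and hence a hypertranscendental arc.*
2. *Every regular analytic arc in $\Sigma$ either lies on a rational algebraic curve or is hypertranscendental.*

### Method and credit

The tangent elements of $C$ form an invariant curve of a rational map $G$ of $\mathbb C^3$. This map is a form of the nearest-point relation of [2] and of the envelope construction of [8]. We linearize $G$ near the end of $C$ at infinity by a limit of Koenigs type.

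The continuation of $C$ crosses each vertical line infinitely often. Monterde and Ongay used such crossings, for a Galois conjugate of $C$, to apply Bézout's theorem. We use them to transfer a hypothetical differential equation to an invariant surface of $G$.

A first-order expansion on that surface gives a linear $q$-difference equation. This step is in the spirit of variational non-integrability arguments such as [4]. The solution of the equation is differentially transcendental by a known argument of Hölder type [1, 5, 6], which we include.

## 2. A rational map that preserves the trisector

Use the complex coordinate $Z=(1-y+ix)/2$. Then $P$ is $Z=0$, $Q$ is $Z=1$, and the symmetry $(x,y)\mapsto(-x,-y)$ is $Z\mapsto1-Z$.

A *contact element* is a point together with a line through it. If the point is $Z\neq0$ and the line has normal $\mathbf n\in\mathbb C\setminus\{0\}$, we give the element the coordinates
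$$\xi=\frac1Z,\qquad \eta=\frac1{\bar Z},\qquad m=\frac{\bar{\mathbf n}\,Z}{\mathbf n\,\bar Z}.$$
We regard $\xi,\eta,m$ as independent complex variables. The real contact elements are those with $\eta=\bar\xi\neq0$ and $|m|=1$. We have
$$x=-i\Big(\frac1\xi-\frac1\eta\Big),\qquad y=1-\frac1\xi-\frac1\eta. \tag{1}$$
The tangent elements of a curve satisfy $\bar{\mathbf n}\,dZ+\mathbf n\,d\bar Z=0$, that is,
$$m\eta\,d\xi+\xi\,d\eta=0. \tag{2}$$

Put
$$a(m)=-(1+1/m),\qquad b(m)=-(1+m)=m\,a(m).$$
Define $G(\xi,\eta,m)=(\xi^+,\eta^+,m^+)$ by
$$m^+=m\,\frac{1-\xi}{1-\eta},\qquad \xi^+=\frac{a(m^+)\,\xi}{1-\xi},\qquad \eta^+=\frac{b(m^+)\,\eta}{1-\eta}. \tag{3}$$
This map preserves the conditions $\eta=\bar\xi$, $|m|=1$.

**Lemma 1.** *Let $e_0,e_1$ be real contact elements at points $z_0,z_1\notin\{P,Q\}$, and let $w=-z_0$. Suppose that the line of $e_1$ is the perpendicular bisector of $Pw$, and that the line of $e_0$ is perpendicular to $z_1-w$. Then $G(e_0)=e_1$.*

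*Proof.* The point $w$ has complex coordinate $V=1-Z_0\neq0$. Put $\lambda=Z_1/V$. Since $z_1$ lies on the bisector, $\lambda+\bar\lambda=1$. The normals of $e_1$ and $e_0$ are $V$ and $V-Z_1=\bar\lambda V$. Hence
$$m_1=\frac{\lambda}{\bar\lambda},\qquad m_0=\frac{\lambda\bar VZ_0}{\bar\lambda V\bar Z_0}=m_1\frac{\eta_0-1}{\xi_0-1}.$$
Also $1/\lambda=1+1/m_1$, so $\xi_1=1/(\lambda V)=a(m_1)\xi_0/(1-\xi_0)$. The formula for $\eta_1$ follows by conjugation. ∎

Let $\Gamma(s)\in\mathbb C^3$ be the tangent element of $C$ at $(s,f(s))$. The point $o=\Gamma(0)=(3,3,1)$ is fixed by $G$.

**Lemma 2.** *There is an analytic function $\tau:\mathbb R\to\mathbb R$ with $|\tau(s)|\le|s|$, $\tau'(0)\ne0$ and*
$$G(\Gamma(\tau(s)))=\Gamma(s).$$
*Moreover, $\Gamma(s)\to(0,0,-1)$ as $s\to+\infty$.*

*Proof.* Let $z=(s,f(s))$, and let $w=(t,-f(t))$ be a nearest point of $C_2$. Then $z-w$ is normal to $C_2$, which means
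$$s=t+(f(s)+f(t))f'(t).$$
The $t$-derivative of the right side is $1+f'(t)^2+(f(s)+f(t))f''(t)>0$. So $t=t(s)$ is unique and analytic, with $t(0)=0$ and $t'(0)\ne0$. Since $tf'(t)\ge0$, we have $|t|\le|s|$.

Differentiate $|z-P|^2=|z-w|^2$ and use $\langle z-w,w'\rangle=0$. This gives $\langle z',w-P\rangle=0$. Thus the tangent to $C$ at $z$ is the perpendicular bisector of $Pw$. As $-w=(-t,f(-t))$, Lemma 1 applies with $\tau=-t$.

Clearly $\xi,\eta\to0$ as $s\to+\infty$. By convexity, $f'(s)$ and $(f(s)-1)/s$ have the same limit in $[0,\infty]$. So the angle between the tangent and $z-P$ tends to $0$, which says that $m\to-1$. ∎

Extend $\Gamma$ holomorphically to a connected open neighbourhood $\Omega\subset\mathbb C$ of $\mathbb R$. Since $G$ is rational and is holomorphic at its fixed point $\Gamma(0)$, each $\Gamma_n=G^n\circ\Gamma$ is a well-defined meromorphic map on $\Omega$. Let $x_n,y_n$ be the functions obtained from $\Gamma_n$ by (1).

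**Lemma 3.** *Each $\Gamma_n$ satisfies (2). If $x_n,y_n$ are holomorphic at $s\in\Omega$ and $x_n'(s)\ne0$, then the germ $y_n\circ x_n^{-1}$ at $x_n(s)$ is a branch of $f$.*

*Proof.* Near $0$ we have $\Gamma_n=\Gamma\circ\tau^{-n}$. So near $0$ relation (2) holds, $y_n=f(x_n)$, and $x_n'\neq0$. Relation (2) extends to $\Omega$ by the identity theorem. The points $s$ in the statement form the complement of a discrete subset of $\Omega$. Join $0$ to $s$ by a path in this complement. Its image under $x_n$ is a path along which $f$ continues to the stated germ. ∎

## 3. Linearization at infinity

Write $\sigma=|\xi|+|\eta|$, and define
$$U=\{|1+m|+4\sigma<\tfrac14\},\qquad U^*=U\cap\{m^+\ne-1\}.$$

**Lemma 4.** *The sets $U$ and $U^*$ are forward invariant, and $\sigma\circ G\le\sigma/2$ on $U$. There are holomorphic functions $\mu$ on $U$ and $A,B$ on $U^*$ with the following properties.*

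1. *The function $\mu$ is the limit of $m\circ G^n$. It satisfies $\mu(0,0,m)=m$, and $0<|1+\mu|<\frac14$ on $U^*$.*
2. *The quotients $A/\xi$ and $B/\eta$ are holomorphic and nowhere zero. They equal $1$ where $\xi=\eta=0$.*
3. *$(A,B,\mu)\circ G=(a(\mu)A,\ b(\mu)B,\ \mu)$.*

*Proof.* On $U$ we have $\sigma<1/16$ and $|m|<5/4$. Therefore
$$|m^+-m|=\Big|\frac{m(\eta-\xi)}{1-\eta}\Big|\le2\sigma.$$
It follows that $|1+m^+|<1/4$ and $|m^+|>3/4$. Then (3) gives
$$\sigma^+\le2|1+m^+|\,\sigma\le\sigma/2.$$
So $|1+m|+4\sigma$ does not increase along orbits, and $U$ is invariant. Write $(\xi_n,\eta_n,m_n)$ for an orbit. The $m_n$ converge uniformly and geometrically to a holomorphic function $\mu$ with $|1+\mu|<1/4$.

For $n\ge1$ the two displayed estimates give $|m_{n+1}-m_n|\le4\sigma_{n-1}|1+m_n|$. Since $\sum_{n\geq 1}4\sigma_{n-1}<1/2$, we obtain $|1+m_n|\ge\frac12|1+m_1|$ for all $n\ge1$. Hence $U^*$ is invariant, and $\mu\ne-1$ on it.

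Define
$$A=\lim_{n\to\infty}\frac{\xi_n}{a(\mu)^n}=\xi\prod_{n\ge0}\frac{a(m_{n+1})}{a(\mu)(1-\xi_n)},\qquad
B=\lim_{n\to\infty}\frac{\eta_n}{b(\mu)^n}=\eta\prod_{n\ge0}\frac{b(m_{n+1})}{b(\mu)(1-\eta_n)}.$$
The factors are nonzero and tend to $1$ geometrically, locally uniformly on $U^*$. Points with $\xi=\eta=0$ are fixed by $G$, and there all factors equal $1$. The assertions follow. ∎

By Lemma 2, $\Gamma(s)\in U$ for large real $s$, and $\mu(\Gamma(s))\to-1$. The function $m^+\circ\Gamma$ is analytic on $\mathbb R$ and equals $1$ at $0$. So $\Gamma(s)\in U^*$ for all large $s$ outside a discrete set, and then $\mu(\Gamma(s))\ne-1$. Thus $\mu\circ\Gamma$ is not constant.

Fix a real $s_0$ with $\Gamma(s_0)\in U^*$ and $(\mu\circ\Gamma)'(s_0)\ne0$. Put
$$\mu_0=\mu(\Gamma(s_0)),\qquad p=(0,0,\mu_0)\in U^*.$$
Since $\Gamma(s_0)$ is a real contact element, $|\mu_0|=1$. By Lemma 4, both $(A,B,\mu)$ and $(\xi,\eta,\mu)$ are holomorphic coordinate systems at $p$.

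Near $s_0$ use the parameter $\nu=\mu(\Gamma(s))$, ranging over a small disc $\mathbb D$ centred at $\mu_0$. Put $\gamma_n(\nu)=\Gamma_n(s(\nu))$. Then
$$(A,B,\mu)(\gamma_n(\nu))=\big(\alpha(\nu)a(\nu)^n,\ \beta(\nu)b(\nu)^n,\ \nu\big), \tag{4}$$
where $\alpha,\beta$ are holomorphic and nowhere zero on $\mathbb D$. Also $\gamma_n(\nu)\to(0,0,\nu)$ uniformly, and on $\gamma_n$ we have $0<|\xi|,|\eta|\le2^{-n}$.

## 4. Transferring equations to an invariant surface

Introduce an extra variable $h$. An *$x_0$-crossing* is a point $(\gamma_n(\nu),1/n)\in\mathbb C^3\times\mathbb C$ with $x(\gamma_n(\nu))=x_0$. By (1), the condition $x=x_0$ can be written as
$$\eta=\frac{\xi}{1-ix_0\xi}. \tag{5}$$

**Lemma 5.** *Let $x_0\in\mathbb C$, and let $\omega\in\mathbb D$ be a root of unity. For infinitely many $n$ there are $x_0$-crossings $(\gamma_n(\nu_n),1/n)$, with $\nu_n\to\omega$.*

*Proof.* Let $n\to\infty$ through multiples of the order of $\omega$, and put $\nu=\omega e^{\zeta/n}$. Since $a(\nu)/b(\nu)=1/\nu$, formula (4) and Lemma 4(2) show that
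$$\Big(\frac\xi\eta-1+ix_0\xi\Big)(\gamma_n(\nu))\longrightarrow\frac{\alpha(\omega)}{\beta(\omega)}e^{-\zeta}-1,$$
locally uniformly in $\zeta\in\mathbb C$. The limit is nonconstant and has a zero. Apply Hurwitz's theorem. ∎

Let $\mathcal O$ be the ring of holomorphic germs at $(p,0)\in\mathbb C^3\times\mathbb C$. Let $S$ be the surface germ
$$S=\{\mu=\mu_0,\ h=0\}.$$
Both $(A,B)$ and $(\xi,\eta)$ are coordinates on $S$. A germ *vanishes at the $x_0$-crossings* if it vanishes at all those in some neighbourhood of $(p,0)$.

**Lemma 6.** *Let $g_1,\dots,g_L\in\mathcal O$. Suppose that for infinitely many $x_0$, some nontrivial $\mathbb C$-linear combination of the $g_l$, depending on $x_0$, vanishes at the $x_0$-crossings. Then the restrictions $g_l|_S$ are linearly dependent over $\mathbb C[x]$.*

*Proof.* First suppose that $g\in\mathcal O$ vanishes at the $x_0$-crossings. In the coordinates $(\xi,\eta,\mu,h)$, put
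$$\phi(\xi,\mu,h)=g\Big(\xi,\frac{\xi}{1-ix_0\xi},\mu,h\Big).$$
We claim that $\phi\equiv0$. Otherwise, on a small polydisc,
$$\phi=\xi^j\Big(h^k\big(c(\mu)+O(h)\big)+O(\xi)\Big)$$
for some $j,k\ge0$ and some holomorphic $c\not\equiv0$. Since $|\mu_0|=1$, there is a root of unity $\omega$, as close to $\mu_0$ as we wish, with $c(\omega)\ne0$. Evaluate $\phi$ at the crossings of Lemma 5 and divide by $\xi^jh^k$. We get
$$0=c(\nu_n)+O(1/n)+O(n^k2^{-n}),$$
which is impossible for large $n$. This proves the claim.

Now substitute (5), with a variable $x$ in place of $x_0$, into the Taylor series of $g_l|_S$:
$$g_l\Big(\xi,\frac{\xi}{1-ix\xi},\mu_0,0\Big)=\sum_{j\ge0}g_{lj}(x)\,\xi^j.$$
The coefficients $g_{lj}$ are *polynomials* in $x$, and the series converges for bounded $x$ and small $\xi$. By the claim, the matrix $(g_{lj}(x_0))$ has rank less than $L$ for infinitely many $x_0$. So all its $L\times L$ minors vanish identically.

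Hence there are polynomials $c_l(x)$, not all zero, with $\sum_lc_l\,g_{lj}=0$ for every $j$. The meromorphic function $\sum_lc_l(x)\,g_l|_S$ then vanishes on the nonempty open set $\{|x|<1,\ 0<|\xi|<\varepsilon\}$ of a small bidisc representing $S$. So it vanishes identically. ∎

On $S$ consider the vector field
$$\Theta=A\,\partial_A-\mu_0B\,\partial_B.$$
By (1) and Lemma 4(2),
$$(\xi\eta)^2\,\Theta x=i(\eta^2\Theta\xi-\xi^2\Theta\eta)=i(\xi\eta^2+\mu_0\xi^2\eta)+\text{higher-order terms}.$$
So $\Theta x\not\equiv0$, and $D_0=(\Theta x)^{-1}\Theta$ is a derivation of the field of meromorphic germs on $S$, with $D_0x=1$.

**Proposition 7.**

1. *On $S$ we have $m\eta\,\Theta\xi+\xi\,\Theta\eta=0$.*
2. *If Theorem B fails for $k$ and $d$, then $y,D_0y,\dots,D_0^ky$ are algebraically dependent over $\mathbb C(x)$.*

*Proof.* In the coordinates $(A,B,\mu,h)$, define a derivation of $\mathcal O$ by
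$$X=\Big(\frac{a'}a+h\frac{\alpha'}\alpha\Big)A\,\partial_A+\Big(\frac{b'}b+h\frac{\beta'}\beta\Big)B\,\partial_B+h\,\partial_\mu,$$
where $a,b,\alpha,\beta$ and their derivatives are evaluated at $\mu$. This derivation has two properties.

- By (4), $X$ is tangent to each curve $\nu\mapsto(\gamma_n(\nu),1/n)$, and acts along it as $\frac1n\frac d{d\nu}$.
- We have $a'/a=-1/(\mu(1+\mu))$ and $b'/b=1/(1+\mu)$. So $X$ is tangent to $S$, and restricts there to a nonzero constant multiple of $\Theta$.

By Lemma 3, the germ $m\eta X\xi+\xi X\eta$ vanishes at the $x_0$-crossings for every $x_0$. Lemma 6 with $L=1$ gives the first assertion.

For the second, put $\Delta=(\xi\eta)^2Xx\in\mathcal O$. Then $D=(Xx)^{-1}X$ is a derivation of $\mathcal O[1/(\xi\eta\Delta)]$. Since $\xi\eta\Delta|_S\not\equiv0$, it restricts to $D_0$ on $S$.

Let $\Pi_1,\dots,\Pi_L$ be the monomials of degree at most $d$ in $k+1$ variables. Choose $\ell$ so large that every
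$$g_l=(\xi\eta\Delta)^\ell\;\Pi_l(y,Dy,\dots,D^ky)$$
lies in the ideal $\Delta\mathcal O$.

At an $x_0$-crossing with $\Delta=0$, all the $g_l$ vanish. At an $x_0$-crossing with $\Delta\ne0$, Lemma 3 shows that $y,Dy,\dots,D^ky$ are the value and the first $k$ derivatives at $x_0$ of a branch of $f$. Thus, if Theorem B fails, the $g_l$ satisfy the hypothesis of Lemma 6. Divide the resulting relation on $S$ by $(\xi\eta\Delta)^\ell$. ∎

## 5. There is no equation on the invariant surface

In this section we write $a=a(\mu_0)$ and $b=b(\mu_0)=a\mu_0$. Then $0<|a|<1/4$, and $G$ acts on $S$ by $(A,B)\mapsto(aA,bB)$.

We use the polynomial
$$I=m+m^2(1-\xi).$$
From (3) we have $m^+\xi^+=-(1+m^+)\xi/(1-\xi)$. Hence
$$I\circ G=\frac{m^+(1+m^+)}{1-\xi}=\frac{m(1+m^+)}{1-\eta}=\frac{I-m\eta}{(1-\eta)^2}. \tag{6}$$
So $I$ is invariant on the plane $\eta=0$. We compute its first-order variation away from that plane. Put $I_0=I(p)=-b\mu_0$.

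**Lemma 8.** *There is a constant $\kappa\ne0$ such that, in the coordinates $T=\kappa A$ and $B$ on $S$,*
$$m=M(T)+O(B),\qquad I=I_0+B\,J(T)+O(B^2).$$
*Here $M(T)=\mu_0(1-aT)/(1-T)$, and the holomorphic germ $J$ satisfies*
$$b\,J(aT)-J(T)=\frac{2I_0}{1-T}-\frac{\mu_0(1-aT)}{(1-T)^2}. \tag{7}$$

*Proof.* The curve $B=0$ is the curve $\eta=0$. On it, $I$ is invariant under $A\mapsto aA$, so $I=I_0$.

Let $M$ be the restriction of $m$ to this curve. It is nonconstant, because $I_0=M+M^2(1-\xi)$ and $\xi$ is nonconstant. By (6), the function $M^+=M\circ G$ satisfies $1+M^+=I_0/M$. Therefore
$$M^+-\mu_0=\frac{b(M-\mu_0)}M,\qquad M^+-b=\frac{\mu_0(M-b)}M.$$
Since $\mu_0\ne b$, the function $T=(M-\mu_0)/(M-b)$ is a nonconstant holomorphic germ in $A$. It satisfies $T(aA)=aT(A)$. Comparing Taylor coefficients gives $T=\kappa A$ with $\kappa\ne0$. Solving for $M$ gives the stated formula.

Next write $\eta=B\,E(T)+O(B^2)$, where $E(0)=1$. The last equation of (3) gives
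$$bE(aT)=-\frac{I_0}{M(T)}E(T)=b\,\frac{1-T}{1-aT}\,E(T).$$
So $(1-T)E(T)$ is invariant under $T\mapsto aT$, and $E=1/(1-T)$.

Finally, (6) gives $I\circ G-I=(2I-m)\eta+O(\eta^2)$. The coefficient of $B$ in this identity is (7). ∎

The right side of (7) has exactly one pole in $\mathbb C$. It lies at $T=1$, and is double because $\mu_0(1-a)\ne0$. Write $\theta=T\,d/dT$. The next lemma is a special case of known results [1, 5, 6].

**Lemma 9.** *Let $0<|a|<1$ and $b\ne0$. Let $r\in\mathbb C(T)$ have exactly one pole in $\mathbb C\setminus\{0\}$. If a holomorphic germ $J$ at $0$ satisfies $bJ(aT)-J(T)=r(T)$, then $J,\theta J,\theta^2J,\dots$ are algebraically independent over $\mathbb C(T)$.*

*Proof.* Put $J_j=\theta^jJ$ and $r_j=\theta^jr$, so that $J_j(aT)=(J_j(T)+r_j(T))/b$.

Suppose that a nonzero $F(T;Y)\in\mathbb C(T)[Y_0,\dots,Y_n]$ vanishes at $(J_0,\dots,J_n)$. Choose $F$ with the least possible leading monomial in the graded lexicographic order, and with leading coefficient $1$. Let $d\ge1$ be its degree. The polynomial
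$$b^d\,F\big(aT;\ (Y_0+r_0)/b,\dots,(Y_n+r_n)/b\big)$$
also vanishes at $(J_0,\dots,J_n)$ and has the same leading term. By minimality it equals $F$.

Let $F_j$ denote the homogeneous part of $F$ of degree $j$. In degree $d$ we get $F_d(aT;Y)=F_d(T;Y)$, so $F_d$ has constant coefficients. In degree $d-1$ we get
$$\sum_jr_j\,\frac{\partial F_d}{\partial Y_j}=F_{d-1}(T;Y)-b\,F_{d-1}(aT;Y).$$
Take the coefficient of a monomial that occurs in some $\partial F_d/\partial Y_j$. This gives
$$\sum_jc_j\,\theta^jr=g(T)-b\,g(aT),$$
with $g\in\mathbb C(T)$ and constants $c_j$ that are not all zero.

The left side has exactly one nonzero pole, because the $\theta^jr$ have poles of distinct orders at the same point. So $g$ has a nonzero pole. Among the nonzero poles of $g$, let $T_1$ have least modulus and $T_2$ greatest modulus. Then $T_1$ and $T_2/a$ are two distinct nonzero poles of the right side, a contradiction. ∎

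**Proof of Theorem B.** Suppose that it fails. By Proposition 7(2), the field
$$\mathcal L=\mathbb C(x,y,D_0y,D_0^2y,\dots)$$
of meromorphic germs on $S$ has finite transcendence degree over $\mathbb C$. It is closed under $D_0$, and it contains $\xi$ and $\eta$ by (1). By Proposition 7(1) it contains $m=-\xi D_0\eta/(\eta D_0\xi)$, and hence $I$.

We have $\Theta=T\partial_T-\mu_0B\partial_B$, so $\Theta m=\theta M+O(B)\not\equiv0$. Thus $\mathcal L$ is closed under the derivation
$$\nabla=(D_0m)^{-1}D_0=(\Theta m)^{-1}\Theta.$$
Put $K=I-I_0$. By finiteness of the transcendence degree, there is a nonzero polynomial $F$ with constant coefficients such that
$$F(K,\nabla K,\dots,\nabla^nK)=0.$$

Near a point $(T,0)$ with $T\ne0$ small, Lemma 8 and induction on $j$ give
$$\nabla^jK=B\,\Lambda^jJ+O(B^2),\qquad\text{where }\ \Lambda=(\theta M)^{-1}(\theta-\mu_0).$$
Let $F_e$ be the nonzero homogeneous part of $F$ of lowest degree $e$. Taking the coefficient of $B^e$ gives
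$$F_e(J,\Lambda J,\dots,\Lambda^nJ)=0.$$
But the $\Lambda^jJ$ are obtained from the $\theta^jJ$ by a triangular linear substitution over $\mathbb C(T)$, with nonzero diagonal entries $(\theta M)^{-j}$. By (7) and Lemma 9 they are algebraically independent. This is a contradiction. ∎

**Proof of Theorem A.** An equation $F(x;f,\dots,f^{(k)})=0$ on an interval persists under analytic continuation. Its coefficients are single valued, so the same equation holds for every branch of $f$. For all $x_0$ outside a discrete set, the coefficients are finite and not all zero at $x_0$. This contradicts Theorem B. ∎

**Proof of Corollary C.** The first assertion is contained in Theorem A.

Let $(u(s),v(s))$ be a nonconstant analytic parametrization of an arc of $C$. Then $u$ is nonconstant, and $f^{(j)}(u(s))=(\dot u^{-1}d/ds)^jv$. By Theorem A these functions are algebraically independent. So $u$ and $v$ cannot both be differentially algebraic.

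Suppose that a nonzero differentially algebraic $H(x,y)$ vanishes on an arc of $C$. After replacing $H$ by a suitable $\partial_y^jH$, we may assume that $H_y$ does not vanish identically on the arc. The restrictions to the arc of all partial derivatives of $H$ generate a field of finite transcendence degree. This field contains $f'=-H_x/H_y$, so it is closed under $d/dx$. It therefore contains $f',f'',\dots$, contrary to Theorem A. ∎

## 6. Zone diagrams

We first characterize the trisector locally.

**Lemma 10.** *There is a neighbourhood $\mathcal N$ of $o$ with the following property. If $e_0,e_1,\dots\in\mathcal N$ are real contact elements with $G(e_{n+1})=e_n$ for all $n$, then $e_0$ is a tangent element of $C$.*

*Proof.* At $o$ the differential of $G$ is given by
$$dm^+=dm+\tfrac12(d\xi-d\eta),\qquad d\xi^+=-\tfrac12d\xi-\tfrac32dm^+,\qquad d\eta^+=-\tfrac12d\eta+\tfrac32dm^+.$$
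Its eigenvalues are $-\frac12$ and $\frac12(-1\pm\sqrt3)$. So, on the real three-dimensional manifold of contact elements, $o$ is a hyperbolic fixed point of the local inverse $G^{-1}$, with one contracting direction.

By the stable manifold theorem [10, Ch. 5], the points whose $G^{-1}$-orbits stay in a suitable small neighbourhood of $o$ form an embedded arc through $o$. By Lemma 2, this arc contains $\Gamma(s)$ for all small $|s|$. Since $\Gamma$ is continuous and injective, the arc coincides with $\Gamma$ near $o$. ∎

Now let $(R_i)$ be a zone diagram. Each $R_i$ is closed and convex, being an intersection of half-planes, and it contains $P_i$. A common point of $R_i$ and $R_j$ would equal both $P_i$ and $P_j$, so the regions are disjoint. It follows that $P_i$ is interior to $R_i$.

For $z\in\partial R_i$ put
$$\rho(z)=|z-P_i|=\operatorname{dist}\Big(z,\bigcup_{j\ne i}R_j\Big).$$
This function attains a minimum $\delta>0$ on $\Sigma$. Each $R_i$ contains the disc of radius $\delta$ about $P_i$, and distinct regions are at distance at least $\delta$.

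A *foot* of $z\in\partial R_i$ is a nearest point $w$ of $\bigcup_{j\ne i}R_j$. If the foot $w$ lies in $R_j$, the definitions give:

- **(F1)** $w\in\partial R_j$, the vector $z-w$ is an outer normal of $R_j$ at $w$, and $\rho(w)\le|z-w|=\rho(z)$.
- **(F2)** The perpendicular bisector of $P_iw$ supports $R_i$ at $z$, with outer normal $w-P_i$.

Call $z$ *smooth* if $R_i$ has only one supporting line at $z$. By (F2), a smooth point has a unique foot, namely the reflection of $P_i$ in that line.

**Lemma 11.** *Let $z_0,z_1,\dots$ be smooth points of $\Sigma$, each the foot of the preceding one. Then some $z_n$ lies on the trisector of two of the sites.*

*Proof.* Let $z_n\in\partial R_{i_n}$. By (F1), $\rho(z_n)$ decreases to a limit $\rho_\infty>0$. In particular the sequence $(z_n)$ is bounded.

Take any subsequence along which $i_{n-1},i_n,i_{n+1}$ are constant and $(z_{n-1},z_n,z_{n+1})\to(w^-,z,w^+)$. Write $i=i_n$. All three limit points have $\rho=\rho_\infty$, and $|w^\pm-z|=\rho_\infty$. So $w^-$ is a foot of $z$, and $z$ is a foot of both $w^-$ and $w^+$.

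Identify vectors with complex numbers, and write $w^--z=e^{\sqrt{-1}\,\varphi}(z-P_i)$. This vector is an outer normal at $z$, and $P_i$ is interior to $R_i$. So we may take $|\varphi|<\pi/2$. The point $z_{n+1}$ is the reflection of $P_i$ in the line through $z_n$ with normal $z_{n-1}-z_n$. In the limit this gives
$$w^+-z=e^{2\sqrt{-1}\,\varphi}(z-P_i).$$

By (F2) and (F1), both $w^--P_i$ and $w^+-z$ are outer normals at $z$. They make the angles $\varphi/2$ and $2\varphi$ with $z-P_i$.

Suppose $\varphi\ne0$. Then these two normals are independent, and $w^--z$ is a strictly positive combination of them. So is $z_{n-1}-z_n$, for large $n$ in the subsequence. The supporting line with such a normal meets $R_i$ only at $z$. Hence $z_n=z$, contradicting the smoothness of $z_n$.

Thus $\varphi=0$ and $w^\pm=2z-P_i$. Since the subsequence was arbitrary,
$$z_{n\pm1}-2z_n+P_{i_n}\longrightarrow0. \tag{8}$$
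In particular $z_{n+1}-z_{n-1}\to0$, so the indices $i_n$ eventually alternate between two values.

Apply a similarity so that the corresponding sites are $P$ for even $n$ and $Q$ for odd $n$. Then (8) gives $(-1)^nz_n\to(0,1/3)$, and the normals $z_{n-1}-z_n$ become vertical. Let $e_n$ be the image under $z\mapsto(-1)^nz$ of the point $z_n$ with its supporting line. Then $e_n\to o$. By (F1), (F2) and Lemma 1, $G(e_{n+1})=e_n$ for large $n$. Lemma 10 finishes the proof. ∎

**Proof of Theorem D(1).** Let $z^*\in\partial R_i$ satisfy $\rho(z^*)=\delta$. The disc of radius $\delta$ about $P_i$ lies in $R_i$ and has $z^*$ on its boundary. So $z^*$ is smooth, and its unique foot is $w^*=2z^*-P_i$, say in $\partial R_j$.

By (F1), $\rho(w^*)=\delta$. So $z^*$ is in turn the unique foot of $w^*$, and $z^*=2w^*-P_j$. Thus $z^*$ and $w^*$ trisect the segment $P_iP_j$. In particular $\rho$ has only finitely many minimum points. Normalize so that $P_i=P$ and $P_j=Q$.

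Since the foot of $z^*$ is unique, near $z^*$ the region $R_i$ is given by $|z-P|-\operatorname{dist}(z,R_j)\le0$. The distance to a closed convex set is $C^1$ outside that set. The gradient of the left side at $z^*$ is $2(z^*-P)/\delta\ne0$. So $\Sigma$ is a $C^1$ curve near $z^*$, and likewise near $w^*$. The foot depends continuously on the point there.

Choose a compact neighbourhood $V$ of $\{z^*,w^*\}$ in these two $C^1$ arcs that contains no other minimum point of $\rho$. Take it so small that its tangent elements lie in $\mathcal N$, after applying $z\mapsto-z$ to those near $w^*$.

As $\varepsilon\to0$, the sets $V_\varepsilon=\{z\in V:\rho(z)<\delta+\varepsilon\}$ shrink to $\{z^*,w^*\}$. For small $\varepsilon$, the foot of every point of $V_\varepsilon$ therefore lies in $V$, and hence in $V_\varepsilon$ by (F1). Apply Lemmas 1 and 10 to the successive feet of a point of $V_\varepsilon\cap\partial R_i$. They show that this neighbourhood of $z^*$ in $\partial R_i$ lies on $C$. It is hypertranscendental by Corollary C. ∎

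**Proof of Theorem D(2).** Let $z_0(s)$ be a regular analytic parametrization of the arc, on an open interval.

Suppose that $z_n(s)$ is a nonconstant analytic curve in $\Sigma$. By connectedness it lies in a single $\partial R_{i_n}$. Its tangent line extends analytically across the isolated zeros of $\dot z_n$. Let $z_{n+1}(s)$ be the reflection of $P_{i_n}$ in this line. Where $\dot z_n(s)\ne0$, the point $z_n(s)$ is smooth and $z_{n+1}(s)$ is its foot. By continuity, $z_{n+1}$ is an analytic curve in $\Sigma$. There are two cases.

*Case 1: the construction reaches a constant curve $z_n$.* By (F2), $z_{n-1}$ lies on a line. Let $1\le k\le n-1$. For generic $s$, the point $z_{k-1}(s)$ lies on the normal to $z_k$ at $z_k(s)$, and on the perpendicular bisector of $P_{i_{k-1}}z_k(s)$. These lines are distinct, since only the first contains $z_k(s)$.

Thus $z_{k-1}$ is a rational expression in $z_k$ and its tangent direction. By downward induction, $z_0$ is a rational function of the affine coordinate of $z_{n-1}$ on its line. So the arc lies on a rational curve.

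*Case 2: all the $z_n$ are nonconstant.* For all but countably many $s$, every $z_n(s)$ is smooth, and Lemma 11 applies. So for some $n$ and some pair of sites, $z_n(s)$ lies on their trisector for uncountably many $s$. By analyticity this holds for all $s$.

The construction of $z_n$ commutes with reparametrization. It expresses the coordinates of $z_n$ rationally in those of $z_0$ and their derivatives. A differentially algebraic parametrization of a subarc of $z_0$ would therefore give one of an arc of a trisector. Corollary C excludes this, so the arc is hypertranscendental. ∎
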